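\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\area}{\mathcal A}
\newcommand{\relarea}{\overline{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the formula for the\\ $L^1$-relaxed area of the vortex map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellettini, Elshorbagy and Scala expressed the $L^1$-relaxed area of the graph of $x/|x|$, on a disc of any radius, in terms of a Plateau problem with a partially free boundary. We give a short proof of their formula. It uses no currents, no sets of finite perimeter, and no existence or regularity theory for minimal surfaces. The lower bound follows from two applications of one inequality, a consequence of Stokes' formula. The upper bound follows from an explicit map built from an arbitrary competitor.
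\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 49J45, 49Q05, 49Q20.

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Om\subset\R^2$ be a bounded open set. The graph of a map $v\in C^1(\Om,\R^2)$ is a surface in $\R^4$ with area
\begin{equation}\label{eq:area}
\area(v,\Om)=\int_\Om\sqrt{1+|\nabla v|^2+(\det\nabla v)^2}\,dx.
\end{equation}
For $v\in L^1(\Om,\R^2)$, the \emph{relaxed area} is
\[
\relarea(v,\Om):=\inf\Big\{\liminf_{k\to+\infty}\area(v_k,\Om):\ v_k\in C^1(\Om,\R^2),\ v_k\to v\text{ in }L^1(\Om,\R^2)\Big\}.
\]
Unlike its scalar counterpart, this functional has no integral representation. Confirming a conjecture of De Giorgi \cite{DG}, Acerbi and Dal Maso \cite{AD} showed that it is not subadditive with respect to $\Om$. Its value is known for very few singular maps. One is the symmetric triple junction \cite{BP,Sc}. Another is the \emph{vortex map}
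\begin{equation}\label{eq:vortex}
u(x):=\frac{x}{|x|},\qquad x\in\Om\setminus\{0\},\qquad \Om:=B_l=\{x\in\R^2:|x|<l\}.
\end{equation}

By \cite{AD}, the difference between $\relarea(u,B_l)$ and $\int_{B_l}\sqrt{1+|\nabla u|^2}\,dx$ is $\pi$ for large $l$, and less than $\pi$ for small $l$. Bellettini, Elshorbagy and Scala \cite{BES} determined it for every $l$. Their proof was later published in three parts, on the lower bound \cite{BESlow}, the associated Plateau problem \cite{BESplat}, and the upper bound \cite{BESup}. We know of no other proof. For related results see \cite{BMS} on the Plateau problem, \cite{BSS} on general circle-valued maps, and \cite{MS} on more general integrands.

We state the result in the notation of \cite{BES}. Put
\[
R_{2l}:=(0,2l)\times(-1,1),\qquad
\partial_DR_{2l}:=\big(\{0,2l\}\times[-1,1]\big)\cup\big((0,2l)\times\{-1\}\big),
\]
let $\varphi(t,s):=\sqrt{1-s^2}$, and consider the classes
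\begin{align*}
\widetilde{\mathcal H}_{2l}&:=\{h\in C([0,2l],[-1,1]):\ h(0)=h(2l)=1\},\\
\mathcal X_{D,\varphi}&:=\{\psi\in W^{1,1}(R_{2l}):\ \psi=\varphi\text{ on }\partial_DR_{2l}\}.
\end{align*}
The graph and the subgraph of $h$ are
\[
G_h:=\{(t,h(t)):0<t<2l\},\qquad SG_h:=\{(t,s)\in R_{2l}:s<h(t)\}.
\]
We call $(h,\psi)\in\widetilde{\mathcal H}_{2l}\times\mathcal X_{D,\varphi}$ \emph{admissible} if $\psi=0$ on $G_h$.\footnote{The values of $\psi$ are those of its precise representative in $R_{2l}$ and of its trace on $\partial R_{2l}$, and the conditions on $\psi$ hold $\mathcal H^1$-almost everywhere. As in \cite[Section 12]{BES}, $G_h$ is the whole graph, including the points where $h=1$.} Finally, we set
\begin{equation}\label{eq:m}
\area(\psi,SG_h):=\int_{SG_h}\sqrt{1+|\nabla\psi|^2}\,dt\,ds,\qquad
m_l:=\inf_{(h,\psi)\text{ admissible}}\area(\psi,SG_h).
\end{equation}

\begin{theorem}[\textbf{Bellettini--Elshorbagy--Scala}]\label{thm:main}
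For every $l>0$, the vortex map \eqref{eq:vortex} satisfies
\[
\relarea(u,B_l)=\int_{B_l}\sqrt{1+|\nabla u|^2}\,dx+m_l.
\]
\end{theorem}

The purpose of this paper is to prove Theorem \ref{thm:main} by elementary means (see Theorems \ref{thm:lower} and \ref{thm:upper}). No result of the papers cited above is used.

For the lower bound we keep the geometric plan of \cite{BES}. A smooth map $v$ close to $u$ defines a surface $x\mapsto(|x|,v(x))$ in $\R^3$, which is rearranged first along circles and then along parallel lines. Symmetrization had been used before, for the triple junction, in \cite{Sc}. In \cite{BES} the rearrangements act on integral currents. This makes it necessary to project the surface, close it, decompose its filling into sets of finite perimeter, recover the area lost by cancellation, and treat a neighbourhood of the origin separately.

Here each rearrangement is replaced by an explicit line integral. Lemma \ref{lem:avg} estimates the gradient of this integral together with an \emph{unsigned} count of crossings. Sheets with opposite orientations are therefore never lost, all the surfaces produced are Lipschitz, and the origin needs no special care. The lemma is a mollified and parametric form of the classical computation behind the perimeter inequality for Steiner and circular symmetrization; see \cite{CCF,CPS}. To separate the two terms of the formula we use a standard logarithmic cut-off and one integration by parts. This replaces the selection of level sets and the convergence of currents in \cite[Section 4]{BES}; that selection also rests on the divergence of $\int_0^1dz/z$.

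For the upper bound we insert the graphs of $\pm\psi$ over a thin sector of the disc. This idea comes from \cite{AD}, where the surface is a cylinder, and from \cite{BES}. The construction in \cite{BES,BESup} starts from a minimizer and depends on its boundary regularity. We parametrize the graph so that one component of the resulting map is Lipschitz. It is then enough for the other to be in $W^{1,1}$, and any admissible pair can be used. The existence and regularity of minimizers \cite{BES,BESplat}, which are not part of Theorem \ref{thm:main}, are neither needed nor reproved.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:avg} proves the basic inequality. The lower bound occupies Sections \ref{sec:near}--\ref{sec:cart}, and the upper bound Section \ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We fix $l>0$ and $\Om=B_l$, and identify $\R^2$ with $\mathbb C$. The letter $C$ denotes positive constants depending only on $l$. The subscripts $t,s,\sigma,\theta$ denote partial derivatives, and $z^+:=\max\{z,0\}$. For a map of class $W^{1,1}$, the symbol $\area$ still means the integral in \eqref{eq:area}.

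Besides the extension, mollification and gluing of Sobolev functions, we use two standard facts.
\begin{itemize}
\item[(F1)] If $P$ is a closed rectangle, $\gamma:P\to\R^2$ is Lipschitz and $\omega$ is a smooth $1$-form on $\R^2$, then $\int_{\partial P}\gamma^*\omega=\int_P\gamma^*d\omega$. This follows from the smooth case by mollifying a Lipschitz extension of $\gamma$.
\item[(F2)] The precise representative of a $W^{1,1}$ function on a rectangle is absolutely continuous on almost every horizontal and vertical segment, and its limits at the endpoints give the trace. Conversely, an integrable function which is absolutely continuous on almost all these segments, with integrable partial derivatives, belongs to $W^{1,1}$. See \cite[Sections 4.3 and 4.9]{EG}.
\end{itemize}

\subsection{Area in polar coordinates}
Let $I$ be a compact interval. We regard a Lipschitz map $\gamma:[0,l]\times I\to\R^2$ as a family of curves $\sigma\mapsto\gamma(t,\sigma)$, and define
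\[
j(\gamma):=\sqrt{|\gamma_\sigma|^2+\det(\gamma_t,\gamma_\sigma)^2},\qquad
S(\gamma):=\int_0^l\int_Ij(\gamma)\,d\sigma\,dt.
\]
Thus $S(\gamma)$ is the area, with multiplicity, of the surface $(t,\sigma)\mapsto(t,\gamma(t,\sigma))$ in $\R^3$. In Cartesian and in polar coordinates of the target,
\begin{equation}\label{eq:j}
j(\gamma)^2=
\begin{cases}
a_\sigma^2+b_\sigma^2+(a_tb_\sigma-a_\sigma b_t)^2&\text{if }\gamma=a+ib,\\
a_\sigma^2+a^2b_\sigma^2+a^2(a_tb_\sigma-a_\sigma b_t)^2&\text{if }\gamma=ae^{ib},\ a>0.
\end{cases}
\end{equation}
A polar angle is defined only locally on $\{\gamma\neq0\}$, up to multiples of $2\pi$, but its derivatives are well defined there. Their product with a factor vanishing near $\{\gamma=0\}$ is always extended by zero.

For a map $v$ on $\Om$ we write $v(t,\theta)$ in place of $v(te^{i\theta})$. Let $Q:=[0,l]\times[0,2\pi]$; integrals over $Q$ are taken with respect to $dt\,d\theta$. With $\theta$ in the role of $\sigma$, we have
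\begin{equation}\label{eq:M}
\area(v,\Om)=\int_QM(v),\qquad M(v):=\sqrt{t^2+t^2|v_t|^2+j(v)^2}\ \geq\ j(v)\ \geq\ |v_\theta|.
\end{equation}
In particular, since $u(t,\theta)=e^{i\theta}$,
\[
\area(u,\Om)=\int_\Om\sqrt{1+|\nabla u|^2}\,dx=\int_Q\sqrt{1+t^2}.
\]

\section{An averaging inequality}\label{sec:avg}

In Sections \ref{sec:avg}--\ref{sec:cart} we fix $\eps\in(0,1/2)$ and a smooth nondecreasing function $H:\R\to[0,1]$ with
\[
H=0\ \text{ on }(-\infty,\eps/2],\qquad H=1\ \text{ on }[\eps,+\infty).
\]

\begin{lemma}[\textbf{Averaging along curves}]\label{lem:avg}
Let $\gamma:[0,l]\times I\to\R^2$ be Lipschitz, and consider either of the following settings.
\begin{itemize}
\item[{\rm(C)}] Both endpoints of every curve $\gamma(t,\cdot)$ are real. We write $\gamma=a+ib$, let $s$ range in $\R$, and put $w:=1$.
\item[{\rm(P)}] Every curve $\gamma(t,\cdot)$ is closed. We write $\gamma=ae^{ib}$ with $a=|\gamma|$, let $s$ range in $[0,+\infty)$, and put $w:=s$.
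\end{itemize}
Define
\[
F(t,s):=\int_IH(a-s)\,b_\sigma\,d\sigma,\qquad
N(t,s):=\int_IH'(a-s)\,|a_\sigma|\,d\sigma.
\]
Then $F$ is Lipschitz, and for almost every $(t,s)$
\begin{equation}\label{eq:avg}
\sqrt{N^2+w^2|\nabla F|^2}\leq\int_IH'(a-s)\,j(\gamma)\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $s$, the form $H(a-s)\,db$ is the pull-back by $\gamma$ of a smooth $1$-form on $\R^2$; in case (P) this is because $H(a-s)=0$ for $a\leq\eps/2$. Apply (F1) on $[t_1,t_2]\times I$. The contributions of the two sides $[t_1,t_2]\times\partial I$ vanish in case (C) and cancel in case (P). Hence
\[
F(t_2,s)-F(t_1,s)=\int_{t_1}^{t_2}\int_IH'(a-s)(a_tb_\sigma-a_\sigma b_t)\,d\sigma\,dt.
\]
Also $F_s=-\int_IH'(a-s)b_\sigma\,d\sigma$. Both integrands are bounded, so $F$ is Lipschitz, and almost everywhere
\[
(N,\,-wF_s,\,wF_t)=\int_IH'(a-s)\,\big(|a_\sigma|,\ wb_\sigma,\ w(a_tb_\sigma-a_\sigma b_t)\big)\,d\sigma.
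\]
Where $H'(a-s)\neq0$ we have $s<a$, so by \eqref{eq:j} the vector in the integral has length at most $j(\gamma)$ in both cases. The triangle inequality gives \eqref{eq:avg}.
\end{proof}

Observe that $N(t,s)$ is the total variation of $\sigma\mapsto H(a(t,\sigma)-s)$. If $\min_Ia(t,\cdot)\leq s\leq\max_Ia(t,\cdot)-\eps$, this function takes both values $0$ and $1$. In case (P) it also ends where it starts. Therefore
\begin{equation}\label{eq:N}
\min_Ia(t,\cdot)\leq s\leq\max_Ia(t,\cdot)-\eps\quad\Longrightarrow\quad
N(t,s)\geq\begin{cases}1&\text{in case (C)},\\2&\text{in case (P)}.\end{cases}
\end{equation}

\section{Lower bound: the part of the graph close to the vortex}\label{sec:near}

Choose a smooth function $\zeta:[0,+\infty)\to[0,1]$ such that\footnote{For instance $\zeta(z)=\xi(\eps\log(\eps/z))$, with $\xi$ smooth, $\xi=0$ on $(-\infty,0]$, $\xi=1$ on $[2,+\infty)$ and $0\leq\xi'\leq1$.}
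\begin{equation}\label{eq:zeta}
\zeta=1\text{ near }0,\qquad\zeta=0\text{ on }[\eps,+\infty),\qquad z|\zeta'(z)|\leq\eps\ \text{ for all }z\geq0.
\end{equation}
In this section and the next, $v\in C^1(\overline\Om,\R^2)$ is arbitrary, and we write $v=\rho e^{i\beta}$ with $\rho=|v|$.

\begin{definition}[\textbf{The weight $\chi$ and the error $E_\eps$}]
We set
\[
\chi:=\zeta(|v-u|)\in C^1(Q),\qquad
E_\eps(v):=\eps\big(1+\area(v,\Om)\big)+\int_Q(1-\chi).
\]
\end{definition}

Notice that $\rho>1-\eps$ wherever $\chi>0$. We shall split the area of the graph of $v$ with the weights $\chi$ and $1-\chi$. The first part accounts for $\area(u,\Om)$.

\begin{lemma}[\textbf{Estimates with weight $\chi$}]\label{lem:near}
We have
\begin{align}
&\int_0^l\Big|2\pi-\int_0^{2\pi}\chi\beta_\theta\,d\theta\Big|\,dt\leq CE_\eps(v),\label{eq:turn}\\
&\int_Q\chi M(v)\geq\area(u,\Om)-CE_\eps(v).\label{eq:near}
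\end{align}
\end{lemma}

\begin{proof}
On $\{|v-u|<1\}$, let $\delta\in(-\pi/2,\pi/2)$ be the argument of $v/u$. Then
\[
\delta_\theta=\beta_\theta-1,\qquad|\delta|\leq\arcsin|v-u|\leq2|v-u|.
\]
The function $\chi\delta$, extended by zero, is of class $C^1$ and periodic in $\theta$. Thus
\[
D(t):=\int_0^{2\pi}\chi(\beta_\theta-1)\,d\theta=-\int_0^{2\pi}\delta\chi_\theta\,d\theta.
\]
By \eqref{eq:zeta}, $|\delta\chi_\theta|\leq2\eps(|v_\theta|+1)$, and so by \eqref{eq:M}
\begin{equation}\label{eq:D}
\int_0^l|D|\,dt\leq2\eps\big(\area(v,\Om)+2\pi l\big).
\end{equation}
Since $2\pi-\int_0^{2\pi}\chi\beta_\theta\,d\theta=\int_0^{2\pi}(1-\chi)\,d\theta-D(t)$, we obtain \eqref{eq:turn}.

Where $\chi>0$, the Cauchy--Schwarz inequality gives
\[
\frac{M(v)}{1-\eps}\geq\sqrt{t^2+\beta_\theta^2}\geq\frac{t^2+\beta_\theta}{\sqrt{1+t^2}}=\sqrt{1+t^2}+\frac{\beta_\theta-1}{\sqrt{1+t^2}}.
\]
Multiplying by $(1-\eps)\chi$ and integrating, we find
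\[
\int_Q\chi M(v)\geq(1-\eps)\area(u,\Om)-\sqrt{1+l^2}\int_Q(1-\chi)-\int_0^l|D|\,dt.
\]
Now \eqref{eq:near} follows from \eqref{eq:D}.
\end{proof}

\section{Lower bound: construction of a family of arcs}\label{sec:polar}

We now use the remaining part of the area to control a family of arcs issuing from a half-circle. Put
\[
r:=1-2\eps.
\]

\begin{definition}[\textbf{Pinned families}]\label{def:pinned}
A Lipschitz map $\gamma:[0,l]\times[0,1]\to\overline B_r$ is a \emph{pinned family} if
\begin{itemize}
\item[{\rm(i)}] $\gamma(t,0)$ is real and $\gamma(t,1)=-r$ for every $t\in[0,l]$;
\item[{\rm(ii)}] $\gamma(0,\sigma)$ is real for $\sigma\in[0,r]$, and for $\sigma\in[r,1]$ it runs monotonically along the upper half of $\partial B_r$, from $r$ to $-r$.
\end{itemize}
\end{definition}

\begin{prop}[\textbf{Estimate with weight $1-\chi$}]\label{prop:polar}
For every $v\in C^1(\overline\Om,\R^2)$ there is a pinned family $\gamma$ such that
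\[
2S(\gamma)\leq\int_Q(1-\chi)j(v)+CE_\eps(v).
\]
\end{prop}

\begin{proof}
\textit{Step 1: Definition of $\gamma$.} Let $F$ and $N$ be given by case (P) of Lemma \ref{lem:avg}, applied to $v$. Set
\[
\alpha(t,s):=\frac12F(t,s)=\frac12\int_0^{2\pi}H(\rho-s)\beta_\theta\,d\theta,\qquad
g(t):=\min\Big\{r,\big(\min_\theta\rho(t,\theta)-\eps\big)^+\Big\}.
\]
Both functions are Lipschitz, and hence so is
\[
\gamma(t,\sigma):=
\begin{cases}
g(t)\,e^{i\alpha(t,g(t))}&\text{if }0\leq\sigma\leq g(t),\\
\sigma\,e^{i\alpha(t,\sigma)}&\text{if }g(t)\leq\sigma\leq r,\\
r\exp\Big(i\,\dfrac{(1-\sigma)\alpha(t,r)+(\sigma-r)\pi}{1-r}\Big)&\text{if }r\leq\sigma\leq1.
\end{cases}
\]
If $g(t)>0$, then $H(\rho(t,\cdot)-g(t))\equiv1$, so $\alpha(t,g(t))$ is $\pi$ times the winding number of $v(t,\cdot)$ around the origin. If $g(t)=0$, then $\gamma(t,0)=0$. In both cases $\gamma(t,0)$ is real. Clearly $\gamma(t,1)=-r$. Since $v(0,\cdot)$ is constant, $\alpha(0,\cdot)=0$, which gives (ii). Thus $\gamma$ is a pinned family.

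We have $j(\gamma)=0$ for $\sigma<g(t)$. Computing the other two pieces by \eqref{eq:j}, we get
\begin{equation}\label{eq:S}
2S(\gamma)=\int_0^l\int_{g(t)}^r\sqrt{4+s^2|\nabla F|^2}\,ds\,dt+r\int_0^l|2\pi-F(t,r)|\,dt=:{\rm I}+{\rm II}.
\end{equation}
Let $\eta:=H(\rho-r)$. Since $\eta=1$ where $\rho\geq1-\eps$, we have $0\leq\chi\leq\eta\leq1$.

\smallskip
\textit{Step 2: Estimate of\/ ${\rm I}$.} Let $Z:=\{t\in[0,l]:\max_\theta\rho(t,\theta)<1-\eps\}$. For $t\in Z$ we have $\chi(t,\cdot)\equiv0$, so $2\pi|Z|\leq\int_Q(1-\chi)$. If $t\notin Z$ and $g(t)+\eps\leq s\leq r$, then
\[
\min_\theta\rho(t,\theta)\leq s\leq\max_\theta\rho(t,\theta)-\eps,
\]
and $N(t,s)\geq2$ by \eqref{eq:N}. Hence the part of the domain of ${\rm I}$ where $N<2$ has measure at most $\eps l+|Z|$. On that part, replacing $4$ by $N^2$ lowers the integrand by at most $2$. Moreover,
\[
\int_0^rH'(\rho-s)\,ds=H(\rho)-\eta\leq1-\eta.
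\]
Therefore \eqref{eq:avg} yields
\begin{equation}\label{eq:I}
{\rm I}\leq\int_0^l\int_0^r\sqrt{N^2+s^2|\nabla F|^2}\,ds\,dt+2(\eps l+|Z|)\leq\int_Q(1-\eta)j(v)+CE_\eps(v).
\end{equation}

\smallskip
\textit{Step 3: Estimate of\/ ${\rm II}$.} By the definition of $F$,
\[
2\pi-F(t,r)=\Big(2\pi-\int_0^{2\pi}\chi\beta_\theta\,d\theta\Big)-\int_0^{2\pi}(\eta-\chi)\beta_\theta\,d\theta.
\]
Where $\eta>0$ we have $r|\beta_\theta|\leq\rho|\beta_\theta|\leq j(v)$. Using \eqref{eq:turn}, we deduce
\begin{equation}\label{eq:II}
{\rm II}\leq\int_Q(\eta-\chi)j(v)+CE_\eps(v).
\end{equation}
Adding \eqref{eq:I} and \eqref{eq:II} concludes the proof.
\end{proof}

\begin{remark}
Suppose that $v(t,\cdot)$ travels along a radial segment and comes back along it. The two passages cancel in $F$, but they add up in $N$. This is how the doubly covered ``flap'' of \cite[Section 10.2]{BES}, which is invisible to currents, is retained in \eqref{eq:I}.
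\end{remark}

\section{Lower bound: reduction to the Plateau-type problem}\label{sec:cart}

A second application of Lemma \ref{lem:avg} turns a pinned family into a Cartesian graph.

\begin{prop}[\textbf{From arcs to admissible pairs}]\label{prop:cart}
Every pinned family $\gamma$ satisfies
\[
m_l\leq2S(\gamma)+(6l+4\pi)\eps.
\]
\end{prop}

\begin{proof}
\textit{Step 1: A Lipschitz graph.} Write $\gamma=a+ib$, and let $F$ and $N$ now be given by case (C) of Lemma \ref{lem:avg}. The function $h_0(t):=\max_\sigma a(t,\sigma)\in[-r,r]$ is Lipschitz. We have
\begin{equation}\label{eq:Fzero}
F(t,s)=0\ \text{ for }s\geq h_0(t),\qquad F(t,-1)=b(t,1)-b(t,0)=0,
\end{equation}
the latter because $H(a+1)\equiv1$. Since $a(t,1)=-r$, \eqref{eq:N} gives $N\geq1$ for $-r\leq s\leq h_0(t)-\eps$. The remaining values of $s\in[-1,h_0(t)]$ form a set of length at most $3\eps$. Integrating \eqref{eq:avg} and using $\int_\R H'=1$, we obtain
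\begin{equation}\label{eq:graphF}
\int_0^l\int_{-1}^{h_0(t)}\sqrt{1+|\nabla F|^2}\,ds\,dt\leq S(\gamma)+3\eps l.
\end{equation}

\smallskip
\textit{Step 2: The values at $t=0$.} By an integration by parts and Definition \ref{def:pinned},
\[
F(0,s)=-\int_0^1H'(a-s)\,a_\sigma b\,d\sigma\Big|_{t=0}=\int_{-r}^rH'(y-s)\sqrt{r^2-y^2}\,dy.
\]
If $H'(y-s)\neq0$, the point $(s,\sqrt{r^2-y^2})$ is within distance $\eps$ of $\partial B_r$, so it lies in $B_1$. Hence
\[
f(s):=\sqrt{1-s^2}-F(0,s)\geq0,\qquad s\in[-1,1],
\]
and by Fubini's theorem
\begin{equation}\label{eq:f}
\int_{-1}^1|f|\,ds=\frac\pi2(1-r^2)\leq2\pi\eps.
\end{equation}
Furthermore $f\in W^{1,1}(-1,1)$, and $f(\pm1)=0$ by \eqref{eq:Fzero}.

\smallskip
\textit{Step 3: Correction of the boundary values.} For $\tau\in(0,l/2)$ and $t\in[0,l]$ define
\[
\psi(t,s):=F(t,s)+\Big(1-\frac t\tau\Big)^+f(s),\qquad
h(t):=\max\Big\{h_0(t),\min\Big\{1,3-\frac{2t}\tau\Big\}\Big\},
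\]
and extend both functions evenly across $t=l$. Then $h=1$ on $[0,\tau]$ and $h=h_0$ on $[2\tau,l]$. The function $\psi$ belongs to $W^{1,1}(R_{2l})\cap C(\overline R_{2l})$. By \eqref{eq:Fzero} and Step 2, it equals $\varphi$ on $\partial_DR_{2l}$ and vanishes on $G_h$. So $(h,\psi)$ is admissible.

In $\{t<l\}$, the region between the graphs of $h_0$ and $h$ has area at most $4\tau$, and $\nabla F=0$ there. From \eqref{eq:graphF} we thus get
\[
\frac{m_l}2\leq\frac12\area(\psi,SG_h)\leq S(\gamma)+3\eps l+4\tau+\int_{-1}^1\big(|f|+\tau|f'|\big)\,ds.
\]
Let $\tau\to0^+$ and use \eqref{eq:f}.
\end{proof}

\begin{theorem}[\textbf{Lower bound}]\label{thm:lower}
We have $\relarea(u,\Om)\geq\area(u,\Om)+m_l$.
\end{theorem}

\begin{proof}
By \eqref{eq:M}, \eqref{eq:near} and Propositions \ref{prop:polar} and \ref{prop:cart}, every $v\in C^1(\overline\Om,\R^2)$ satisfies
\begin{equation}\label{eq:quant}
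\area(v,\Om)\geq\int_Q\chi M(v)+\int_Q(1-\chi)j(v)\geq\area(u,\Om)+m_l-CE_\eps(v).
\end{equation}
Let $v_k\in C^1(\Om,\R^2)$ converge to $u$ in $L^1$, with $\area(v_k,\Om)\to L<+\infty$. Choose $\lambda_k\in(0,1)$ tending to $1$, and put $\widetilde v_k(x):=v_k(\lambda_kx)$. Then $\widetilde v_k\in C^1(\overline\Om,\R^2)$. A change of variables and the identity $u(\lambda_kx)=u(x)$ give
\[
\area(\widetilde v_k,\Om)\leq\lambda_k^{-2}\area(v_k,\Om),\qquad
\|\widetilde v_k-u\|_{L^1}\leq\lambda_k^{-2}\|v_k-u\|_{L^1}.
\]
Along a subsequence, $\widetilde v_k\to u$ almost everywhere in $\Om$, hence almost everywhere in $Q$. For fixed $\eps$, dominated convergence then gives $\limsup_kE_\eps(\widetilde v_k)\leq\eps(1+L)$. Applying \eqref{eq:quant} to $\widetilde v_k$, we conclude that
\[
L\geq\area(u,\Om)+m_l-C\eps(1+L).
\]
Since $C$ depends only on $l$, we may let $\eps\to0^+$.
\end{proof}

\section{Upper bound}\label{sec:upper}

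The next observation allows us to use an admissible function $\psi$ without regularizing it first.

\begin{lemma}[\textbf{Maps with one Lipschitz component}]\label{lem:approx}
Let $v=(v^1,v^2)$, with $v^1$ Lipschitz in $\Om$ and $v^2\in W^{1,1}(\Om)$. There are smooth maps $v_k\to v$ in $L^1(\Om,\R^2)$ such that $\area(v_k,\Om)\to\area(v,\Om)$.
\end{lemma}

\begin{proof}
Extend each component to $\R^2$ within its class, and mollify. Then $\nabla v_k^1\to\nabla v^1$ boundedly and almost everywhere, while $\nabla v_k^2\to\nabla v^2$ in $L^1$. Hence $\nabla v_k\to\nabla v$ and $\det\nabla v_k\to\det\nabla v$ in $L^1(\Om)$.
\end{proof}

\begin{theorem}[\textbf{Upper bound}]\label{thm:upper}
We have $\relarea(u,\Om)\leq\area(u,\Om)+m_l$.
\end{theorem}

\begin{proof}
We show that every admissible pair $(h,\psi)$ satisfies
\begin{equation}\label{eq:goal}
\relarea(u,\Om)\leq\area(u,\Om)+2A,\qquad A:=\int_0^l\int_{-1}^{h(t)}\sqrt{1+|\nabla\psi|^2}\,ds\,dt.
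\end{equation}
This suffices because, after reflecting the pair across $t=l$ if necessary, $2A\leq\area(\psi,SG_h)$.

\smallskip
\textit{Step 1: Reductions.} An $\mathcal H^1$-null set has null projections on the axes. So by (F2), on almost every horizontal or vertical segment in $R_{2l}$, the function $\psi$ is absolutely continuous and vanishes at all points of $G_h$. On such a segment, $SG_h$ is a union of open intervals whose endpoints inside $R_{2l}$ belong to $G_h$. Hence $\psi\mathbf 1_{SG_h}$ is absolutely continuous there. It follows that $\psi\mathbf 1_{SG_h}\in W^{1,1}(R_{2l})$, with gradient $\mathbf 1_{SG_h}\nabla\psi$. Its trace vanishes on $\{s=\pm1\}$, and equals $\varphi$ on $\{t=0\}$ and $\{t=2l\}$ because $h$ tends to $1$ there. We may therefore assume that $\psi=0$ outside $SG_h$.

The pair now stays admissible if $h$ is replaced by a Lipschitz function $\widetilde h$ with $h\leq\widetilde h\leq1$. This increases $A$ by $\int_0^l(\widetilde h-h)\,dt$, which can be made arbitrarily small. So we may also assume that $h$ is Lipschitz.

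\smallskip
\textit{Step 2: Definition of the approximating maps.} For $0<\tau<\min\{l,1\}$ put $\theta_0:=\pi-2\tau$ and
\[
c(s):=\big(s,\sqrt{1-s^2}\big),\qquad
p(\theta):=\begin{cases}
\cos(\pi\theta/\theta_0)&\text{if }0\leq\theta\leq\theta_0,\\
-1+(\theta-\theta_0)/\tau&\text{if }\theta_0\leq\theta\leq\pi.
\end{cases}
\]
Thus $p$ decreases from $1$ to $-1$ and then increases back to $1$. On the upper half of $\Om$ we define $v=v^{(\tau)}$ by
\[
v(t,\theta):=\begin{cases}
c\big(1-\frac t\tau(1-p(\theta))\big)&\text{in }U_1:=\{0<t<\tau,\ 0<\theta<\pi\},\\[1mm]
c(p(\theta))=e^{i\pi\theta/\theta_0}&\text{in }U_2:=\{\tau<t<l,\ 0<\theta<\theta_0\},\\[1mm]
\Gamma(t-\tau,p(\theta))&\text{in }U_3:=\{\tau<t<l,\ \theta_0<\theta<\pi\},
\end{cases}
\]
where
\[
\Gamma(t,s):=\big(\min\{s,h(t)\},\ \psi(t,s)\big).
\]
We extend $v$ to the lower half by complex conjugation, $v(\bar x):=\overline{v(x)}$.

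\smallskip
\textit{Step 3: The area over the three regions.} In $U_1$ the map $v$ is locally Lipschitz with values in the unit circle, so $j(v)=|v_\theta|$. Along each radius it runs monotonically over an arc of length at most $\pi$. Along each half-circle it runs once forth and once back over such an arc. Since $M(v)\leq t+t|v_t|+j(v)$, we get
\begin{equation}\label{eq:U1}
\area(v,U_1)\leq\frac\pi2\tau^2+\pi^2\tau+2\pi\tau.
\end{equation}
In $U_2$ a direct computation gives
\begin{equation}\label{eq:U2}
\area(v,U_2)=\int_\tau^l\sqrt{\theta_0^2t^2+\pi^2}\,dt\leq\frac12\area(u,\Om).
\end{equation}
In $U_3$ we use the variables $t'=t-\tau$ and $s=p(\theta)$, for which $d\theta=\tau\,ds$. Where $s<h(t')$ we have $v=(s,\psi(t',s))$, so
\[
j(v)=\tau^{-1}\sqrt{1+|\nabla\psi|^2},\qquad|v_t|=|\psi_t|.
\]
Where $s>h(t')$ we have $v=(h(t'),0)$, so $j(v)=0$ and $|v_t|=|h'|$. The same bound on $M(v)$ now gives
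\begin{equation}\label{eq:U3}
\area(v,U_3)\leq A+\tau l\int_{R_{2l}}\big(1+|h'|+|\psi_t|\big)\,dt\,ds.
\end{equation}

\smallskip
\textit{Step 4: Conclusion.} As a function of $x$, the first component of $v$ is Lipschitz in each $U_i$. The second is in $W^{1,1}(U_i)$; for $U_1$ this follows from \eqref{eq:U1}. The traces agree on the common boundaries, since $\Gamma(0,s)=c(s)$ and $\Gamma(t,-1)=c(-1)$. The second component has zero trace on the horizontal diameter, since $c(1)=(1,0)$ and $\psi(t,1)=0$. Hence $v$ satisfies the assumptions of Lemma \ref{lem:approx} in the whole of $\Om$.

Let $\tau\to0^+$. Then $v^{(\tau)}\to u$ almost everywhere. Moreover $|v^{(\tau)}|=1$ in $U_1\cup U_2$, and $\int_{U_3}|v^{(\tau)}|\,dx\leq\tau l\int_{R_{2l}}(1+|\psi|)\to0$. So $v^{(\tau)}\to u$ in $L^1(\Om,\R^2)$. By \eqref{eq:U1}--\eqref{eq:U3} and symmetry,
\[
\limsup_{\tau\to0^+}\area(v^{(\tau)},\Om)\leq\area(u,\Om)+2A.
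\]
Lemma \ref{lem:approx} and a diagonal argument give \eqref{eq:goal}.
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:upper} together prove Theorem \ref{thm:main}.

\end{document}
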